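\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\g}{\gamma}
\newcommand{\str}{\mathrm{str}}
\DeclareMathOperator{\sgn}{sgn}

\title[The non-resonant Carleson--Radon transform]{A short proof of the boundedness of the non-resonant Carleson--Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
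Hsu and Lie proved that the operator
\[
C_{[\vec\alpha]}f(x,y):=\sup_{a\in\R}\Big|\,\mathrm{p.v.}\int_\R f(x-t^{\alpha_1},y-t^{\alpha_2})\,e^{iat^{\alpha_3}}\,\frac{dt}{t}\Big|
\]
is bounded on $L^p(\R^2)$, $1<p<\infty$, whenever the three exponents are positive and distinct. We give a short proof that treats all such exponents at once. Its core is a single scale $L^4$ estimate, obtained from
\begin{itemize}
\item one integration by parts;
\item the C\'ordoba--Fefferman biorthogonality for two transversal strips;
\item a level set estimate proved by interpolation on a $3\times3\times3$ grid.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a singular integral that is taken along a plane curve, like a Radon transform, and is maximally modulated, like the Carleson operator. Its boundedness is known. Our aim is an elementary proof that can be checked in a few pages.

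\subsection{Statement of the main result}

For $\alpha>0$, the symbol $t^\alpha$ denotes either $|t|^\alpha$ or $\sgn(t)|t|^\alpha$. The choice may be made separately for each exponent.

\begin{mthm}[Hsu--Lie \cite{HL24}]\label{main}
Let $\vec\alpha=(\alpha_1,\alpha_2,\alpha_3)\in(0,\infty)^3$ have pairwise distinct coordinates. For Schwartz functions $f$ on $\R^2$ set
\[
C_{[\vec\alpha]}f(x,y):=\sup_{a\in\R}\Big|\,\mathrm{p.v.}\int_\R f(x-t^{\alpha_1},y-t^{\alpha_2})\,e^{iat^{\alpha_3}}\,\frac{dt}{t}\Big|.
\]
Then $\|C_{[\vec\alpha]}f\|_{p}\lesssim_{\vec\alpha,p}\|f\|_{p}$ for every $1<p<\infty$.
\end{mthm}

\begin{remark}
Apart from textbook tools, the proof uses only the classical bounds for unmodulated operators stated in Theorem \ref{classical}. These enter in the routine reduction of Section \ref{sec:red}. The decay estimate, which carries the difficulty, is proved from scratch in Section \ref{sec:core}.
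\end{remark}

\subsection{Historical background and earlier proofs}

The subject combines Carleson's theorem \cite{Ca} with the theory of singular integrals along curves \cite{SW78}. Stein and Wainger \cite{SW01} showed that polynomial modulations without a linear term can be handled by a $TT^*$ argument. The Radon version of their theorem then developed as follows.

\begin{itemize}
\item \emph{Higher dimensions.} Pierce and Yung \cite{PY} treated paraboloids in $\R^{n+1}$, $n\ge2$. Zhang \cite{Zha} recently gave a short proof in a model case in $\R^3$, and Zhu \cite{Zhu} enlarged the class of phases. These arguments use the fact that the kernel of $TT^*$ is an oscillatory integral in $n-1$ variables, so they do not apply in the plane.

\item \emph{The plane, $\vec\alpha=(1,2,3)$.} After partial results in \cite{GPRY}, this case was settled by Beltran, Guo and Hickman \cite{BGH}. They use decoupling and the local smoothing theorem of \cite{CGGHIW}. The latter rests on a Nikodym non-compression property, with roots in work of Bourgain \cite{Bo} and Wisewell \cite{Wi}.

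\item \emph{The plane, all exponents.} Independently, Hsu and Lie \cite{HL24} proved Main Theorem \ref{main} by the LGC method of \cite{Lie}. They pass to a Gabor model and split it into three parts according to the sizes of the coefficients. The last part needs an $L^p$-improving inequality and a level set estimate. That estimate is proved by determinant computations for $(1,2,3)$, and is then adapted to other exponents by Taylor expansions in two separate cases. Their later paper \cite{HL26}, on a resonant problem, builds on this argument.
\end{itemize}

We know of no other proofs in the plane. The one given here needs no Gabor model, no sorting of coefficients by size, no $L^p$-improving inequality and no decoupling. It makes no case distinction among the exponents.

\subsection{Plan of the proof; main ideas}

The substitution $t\mapsto\sgn(t)|t|^{1/\alpha_3}$ divides all exponents by $\alpha_3$ and multiplies $dt/t$ by a constant. After exchanging $x$ and $y$ if necessary, we may therefore assume that $\vec\alpha=(\beta_1,\beta_2,1)$ with
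\begin{equation}\label{beta}
\beta_1>\beta_2>0,\qquad \beta_1\ne1,\qquad\beta_2\neq1 .
\end{equation}
We write $C:=C_{[\vec\alpha]}$, $z=(x,y)$, $\g(t):=(t^{\beta_1},t^{\beta_2})$ and $I:=[\frac12,2]$. Given a smooth function $\rho$ supported in $I$, put
\[
T_af(z):=\int f(z-\g(t))\,e^{iat}\rho(t)\,dt .
\]
Section \ref{sec:red} deduces the Main Theorem from the following estimate.

\begin{theorem}\label{single}
There is $\sigma=\sigma(\beta_1,\beta_2)>0$ such that, for all $\lambda\ge1$ and all Schwartz functions $f$ with $\widehat f$ supported in $\{\lambda/2\le|\xi|\le2\lambda\}$,
\[
\Big\|\sup_{a\in\R}|T_af|\Big\|_4\lesssim\lambda^{-\sigma}\|f\|_4 .
\]
\end{theorem}

Its proof has three steps.

\begin{itemize}
\item \emph{Linearization.} We cut $\widehat f$ into squares of side about $\lambda^{1/2}$. One integration by parts replaces the supremum in $a$ by an $\ell^4$ sum over the frequency strips $\{\xi\cdot\g'(t)\approx a\}$.

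\item \emph{Biorthogonality.} Strips belonging to different values of $t$ are transversal, so in $L^4$ the squares do not interfere. What remains is to show that a relation
\[
b(z)\approx\xi(z-\g(t))\cdot\g'(t),
\]
with $b$ and $\xi$ measurable and $\xi$ large, holds for few pairs $(z,t)$.

\item \emph{Level set analysis.} We substitute $z=w+\g(t_1)+\g(t_2)+\g(t_3)$ and freeze $w$. The relation then says that $b(z)$ is, in each variable $t_i$ separately, a linear combination of $\g_1'(t_i)$ and $\g_2'(t_i)$. So $b(z)$ is close to an element of an explicit space of dimension eight. A look at one leading monomial shows that no nonzero element of this space is a function of $\g(t_1)+\g(t_2)+\g(t_3)$.
\end{itemize}

Several ideas are borrowed. The reduction follows the pattern of \cite{SW01,BGH,HL24}, and working above $L^2$ follows \cite{BGH}. The scale $\lambda^{1/2}$ and the aim of reaching a level set estimate come from \cite{HL24}; Lemma \ref{level} is a version of the time-frequency correlation lemma there. Biorthogonality is due to Fefferman \cite{Fe} and C\'ordoba \cite{Co82}, and the square function bound \eqref{square} is classical, see \cite{Co81}. Eliminating measurable unknowns by duplicating variables is a known device, used in \cite{KT,Ch20,Ch22,HL24}. The contribution of this paper is the direct $L^4$ passage to the level set estimate, and the proof of that estimate by the threefold substitution.

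\section{Notation and basic facts}\label{sec:not}

Implicit constants may depend on $\beta_1,\beta_2,p$ and the fixed cutoff functions. We use $\widehat f(\xi)=\int f(z)e^{-iz\cdot\xi}dz$. Fix an even smooth $\varphi$ with $\one_{[-1,1]}\le\varphi\le\one_{[-2,2]}$, and let $\psi(t):=\varphi(t)-\varphi(2t)$. Let $M_\str$ be the maximal function over axis-parallel rectangles, and set
\[
M_\g f(z):=\sup_{r>0}\frac1r\int_{|t|\le r}|f(z-\g(t))|\,dt,\qquad
H^*_\g f(z):=\sup_{0<r<r'}\Big|\int_{r<|t|<r'}f(z-\g(t))\,\frac{dt}t\Big| .
\]

\begin{theorem}[classical]\label{classical}
The operators $M_\str$, $M_\g$ and $H_\g^*$ are bounded on $L^p(\R^2)$ for $1<p<\infty$.
\end{theorem}

For $M_\str$ one applies the Hardy--Littlewood theorem in each variable. For the other two operators see \cite{SW78,DR}. If both components of $\g$ are even, then $H^*_\g=0$.

We need two facts about the curve. First, for $t,s\in I$,
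\begin{equation}\label{transv}
|\det(\g'(t),\g'(s))|=\beta_1\beta_2(ts)^{\beta_2-1}\,|t^{\beta_1-\beta_2}-s^{\beta_1-\beta_2}|\approx|t-s| .
\end{equation}
Second, $\g(I)$ is the graph of a strictly concave function $k$. For $u\ne0$ the difference $k(x+u)-k(x)$ is strictly monotone in $x$, so
\begin{equation}\label{inj}
(t,s)\mapsto\g(t)-\g(s)\quad\text{is injective on }\{(t,s)\in I^2:t\ne s\}.
\end{equation}

A \emph{generalized polynomial} is a sum $F(\bt)=\sum_{e\in\mathcal E}c_e\,t_1^{e_1}\cdots t_d^{e_d}$ on $I^d$, with real coefficients and a finite set of exponents $\mathcal E\subset\R^d$. We put $\|F\|:=\max_e|c_e|$. The next lemma is standard, and we include a proof.

\begin{lemma}\label{sub}
There is $\kappa=\kappa(\mathcal E)>0$ such that, whenever $\|F\|>0$ and $\tau>0$,
\[
|\{\bt\in I^d:|F(\bt)|\le\tau\|F\|\}|\lesssim_{\mathcal E}\tau^\kappa .
\]
\end{lemma}

\begin{proof}
Let $d=1$ and $N=\#\mathcal E$. We claim that if $0<h\le1$ and $|F|\le\eta$ at $2^{N-1}$ points of $I$ that are $h$-separated, then $\|F\|\lesssim\eta h^{1-N}$. This is clear for $N=1$. For $N>1$, pick $e_0\in\mathcal E$, group the points in consecutive pairs, and apply the mean value theorem to $t^{-e_0}F$ on each pair. We get $2^{N-2}$ points, again $h$-separated, at which $|(t^{-e_0}F)'|\lesssim\eta/h$. This derivative has $N-1$ terms, so induction bounds $c_e$ for $e\ne e_0$. Evaluating $F$ at one of the original points then bounds $c_{e_0}$.

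A subset of $I$ of measure $\varepsilon>0$ contains $2^{N-1}$ points that are $2^{-N}\varepsilon$-separated. For the sublevel set the claim gives $1\lesssim\tau\varepsilon^{1-N}\lesssim\tau\varepsilon^{-N}$, so $\kappa=1/N$ works.

For $d>1$ write $F=\sum_u t_d^uF_u(t_1,\dots,t_{d-1})$ and choose $u$ with $\|F_u\|=\|F\|$. By induction on $d$, we have $|F_u|>\tau^{1/2}\|F\|$ outside a set whose measure is at most a constant times a positive power of $\tau$. Off that set, apply the case $d=1$ in the variable $t_d$, with $\tau^{1/2}$ in place of $\tau$.
\end{proof}

\section{The decomposition of $C$. Reduction to Theorem \ref{single}}\label{sec:red}

\subsection{Discretization}

Let $D_k:=\mathrm{diag}(2^{k\beta_1},2^{k\beta_2})$, so that $\g(2^kt)=D_k\g(t)$. Take $\rho(t):=\one_{t>0}\,\psi(t)/t$. For $k\in\Z$ and $\ell\ge1$ define
\[
T_{k,a}f(z):=\int f(z-D_k\g(t))e^{iat}\rho(t)\,dt=T_a(f\circ D_k)(D_k^{-1}z),\qquad
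S_\ell f:=\sup_{k\in\Z}\ \sup_{|a|\ge2^{\ell-1}}|T_{k,a}f| .
\]
Clearly $S_\ell f\lesssim M_\g f$. Let $P_{k,\le j}$ and $P_{k,j}$ be the Fourier multipliers with symbols $\varphi(2^{-j}|D_k\xi|)$ and $\psi(2^{-j}|D_k\xi|)$. Then
\begin{equation}\label{LP}
f=P_{k,\le j_0}f+\sum_{j>j_0}P_{k,j}f,\qquad (P_{k,j}f)\circ D_k=P_{0,j}(f\circ D_k),
\end{equation}
and the second identity also holds for $P_{k,\le j}$. Finally, let $\mathcal R=\mathrm{diag}(\pm1,\pm1)$ be the matrix with $\g(-t)=\mathcal R\g(t)$.

\subsection{The non-oscillatory component}

\begin{lemma}\label{low}
We have
$Cf\lesssim H^*_\g f+M_\g f+\sum_{\ell\ge1}\big(S_\ell f+(S_\ell(f\circ\mathcal R))\circ\mathcal R\big)$.
\end{lemma}

\begin{proof}
The phase is $a\omega(t)$, where $\omega(t)=t$ or $\omega(t)=|t|$. For $a=0$ the integral is at most $H^*_\g f$. Otherwise choose $k$ with $\frac12<2^k|a|\le1$, and insert
\[
1=\varphi(2^{-k}t)+\sum_{\ell\ge1}\psi(2^{-k-\ell}t).
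\]
Since
\[
|e^{ia\omega(t)}\varphi(2^{-k}t)-\one_{|t|\le2^k}|\le2^{-k}|t|\,\one_{|t|\le2^{k+1}},
\]
the first term contributes $O(H_\g^*f+M_\g f)$. In the $\ell$-th term, the half-line $t>0$ contributes $T_{k+\ell,\,2^{k+\ell}a}f(z)$, which is at most $S_\ell f(z)$ in modulus. The half-line $t<0$ contributes $-T_{k+\ell,\,\pm2^{k+\ell}a}(f\circ\mathcal R)(\mathcal Rz)$.
\end{proof}

\subsection{The non-stationary component}

\begin{lemma}\label{ns}
For $k\in\Z$, $j\ge0$ and $a\ne0$ we have $|T_{k,a}P_{k,\le j}f|\lesssim2^j|a|^{-1}M_\g M_\str f$.
\end{lemma}

\begin{proof}
The operators $M_\g$ and $M_\str$ commute with the dilations $D_k$, so we may take $k=0$. The function $u=P_{0,\le j}f$ satisfies $|u|+|\nabla u|\lesssim2^jM_\str f$. One integration by parts gives
\[
|T_au(z)|\lesssim|a|^{-1}\int_I(|u|+|\nabla u|)(z-\g(t))\,dt .\qedhere
\]
\end{proof}

\subsection{The stationary component, assuming Theorem \ref{single}}

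\begin{lemma}\label{st}
For $j\ge1$ we have $\big\|\sup_{k\in\Z}\sup_{a\in\R}|T_{k,a}P_{k,j}f|\big\|_4\lesssim2^{-\sigma j}\|f\|_4$.
\end{lemma}

\begin{proof}
Replace the supremum in $k$ by an $\ell^4$ sum and rescale each term. By Theorem \ref{single}, the fourth power of the left side is $\lesssim2^{-4\sigma j}\sum_k\|P_{k,j}f\|_4^4$.

Because $|D_{k+1}\xi|\ge2^{\beta_2}|D_k\xi|$, each $\xi$ lies in the supports of the symbols of $P_{k,j}$ for $O(1)$ values of $k$. Hence $f\mapsto(P_{k,j}f)_k$ maps $L^2$ to $\ell^2(L^2)$. It also maps $L^\infty$ to $\ell^\infty(L^\infty)$, since the kernels all have the same $L^1$ norm. Both bounds are uniform in $j$, and interpolation gives $\sum_k\|P_{k,j}f\|_4^4\lesssim\|f\|_4^4$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
Use \eqref{LP} with $j_0=\lfloor\ell/2\rfloor$. Lemmas \ref{ns} and \ref{st} and Theorem \ref{classical} give
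\[
\|S_\ell f\|_4\lesssim\Big(2^{-\ell/2}+\sum_{j>j_0}2^{-\sigma j}\Big)\|f\|_4\lesssim2^{-\min(1,\sigma)\ell/2}\|f\|_4 .
\]
As $S_\ell f\lesssim M_\g f$, this extends to all $f\in L^4$, and $S_\ell$ is bounded on every $L^q$, $1<q<\infty$, uniformly in $\ell$. Marcinkiewicz interpolation yields $\|S_\ell f\|_p\lesssim2^{-c_p\ell}\|f\|_p$ with $c_p>0$, for each $1<p<\infty$. Now sum over $\ell$ in Lemma \ref{low}.
\end{proof}

\section{The proof of Theorem \ref{single}}\label{sec:core}

Put $R:=\lambda^{1/2}$. We may assume that $R\ge10$, since otherwise Minkowski's inequality suffices.

\subsection{Linearization}

Fix a smooth $\chi\ge0$ with compact support in $(-1,1)$ and $\sum_{n\in\Z}\chi(\cdot-n)=1$. For $\zeta\in\R^2$ let $\chi_0(\zeta):=\chi(\zeta_1)\chi(\zeta_2)$, and let $\chi_j(\zeta):=i\zeta_j\chi_0(\zeta)$ for $j=1,2$. For $\theta\in\Z^2$ and $j=0,1,2$ define $f^j_\theta$ by
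\[
\widehat{f^j_\theta}(\xi):=\chi_j(\xi/R-\theta)\widehat f(\xi).
\]
This function has Fourier support in $R\theta+[-R,R]^2$. It vanishes unless $\theta$ belongs to the finite set
\[
\Theta:=\{\theta\in\Z^2:R/4\le|\theta|\le4R\}.
\]
Moreover,
\begin{equation}\label{deriv}
f=\sum_{\theta\in\Theta}f^0_\theta,\qquad R^{-1}\partial_jf^0_\theta=i\theta_jf^0_\theta+f^j_\theta\quad(j=1,2).
\end{equation}

Let $K_j$ be the Schwartz function with $\widehat{K_j}=\chi_j$. Then $f^j_\theta(z)=\int f(z-v/R)K_j(v)e^{i\theta\cdot v}dv$. Up to a constant, these numbers are the Fourier coefficients of the $2\pi\Z^2$-periodization of $v\mapsto f(z-v/R)K_j(v)$. Parseval's identity and Cauchy--Schwarz give $\sum_\theta|f^j_\theta(z)|^2\lesssim\int|f(z-v/R)|^2|K_j(v)|\,dv$. Therefore
\begin{equation}\label{square}
\Big\|\sum_\theta|f^j_\theta|^2\Big\|_2\lesssim\|f\|_4^2 .
\end{equation}

We call $(G_n)_{n\in\Z}$ a \emph{strip family} if
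\begin{equation}\label{strip}
G_n(z,t)=\sum_{\theta\in\Theta}c_{n,\theta}(t)\,g_\theta(z-\g(t)),\qquad|c_{n,\theta}(t)|\lesssim\one_{|\theta\cdot\g'(t)-n|\le1},
\end{equation}
where the $c_{n,\theta}$ are continuous on $I$ and $(g_\theta)$ is one of the three families $(f^j_\theta)$.

\begin{lemma}\label{ibp}
There are four strip families $G^1,\dots,G^4$ such that
\[
\sup_{a\in\R}|T_af(z)|^4\lesssim\sum_{r=1}^4\sum_{n\in\Z}\Big(\int_I|G^r_n(z,t)|\,dt\Big)^4 .
\]
\end{lemma}

\begin{proof}
Let $c_{n,\theta}(t):=\rho(t)\chi(\theta\cdot\g'(t)-n)$ and
\[
U_n(z,t):=\sum_\theta c_{n,\theta}(t)f^0_\theta(z-\g(t)),\qquad V_n:=R^{-1}\partial_tU_n+inU_n .
\]
Then $(U_n)$ is a strip family and $\sum_nU_n(z,t)=\rho(t)f(z-\g(t))$. By \eqref{deriv},
\[
V_n=\sum_\theta\big[R^{-1}c_{n,\theta}'+i(n-\theta\cdot\g')c_{n,\theta}\big]f^0_\theta(z-\g(t))-\sum_{j=1}^2\sum_\theta\g_j'\,c_{n,\theta}\,f^j_\theta(z-\g(t)).
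\]
Since $|\theta|\le4R$, we have $|c'_{n,\theta}|\lesssim R$. So $(V_n)$ is a sum of three strip families.

Integration by parts gives $\int e^{iat}V_n\,dt=i(n-a/R)\int e^{iat}U_n\,dt$. Hence
\[
|T_af(z)|\le\sum_n\Big|\int e^{iat}U_n\,dt\Big|\le\sum_n\frac1{1+|n-a/R|}\int_I\big(|U_n|+|V_n|\big)\,dt .
\]
The weights belong to $\ell^{4/3}(\Z)$ uniformly in $a$, and H\"older's inequality finishes the proof.
\end{proof}

By Lemma \ref{ibp} and \eqref{square}, Theorem \ref{single} follows from the next statement.

\begin{proposition}\label{prop}
There is $c>0$ such that every strip family \eqref{strip} satisfies
\[
\Lambda:=\sum_n\int_{\R^2}\Big(\int_I|G_n(z,t)|\,dt\Big)^4dz\lesssim R^{-c}\|m\|_2^2,\qquad\text{where }m:=\sum_\theta|g_\theta|^2 .
\]
\end{proposition}

\subsection{Biorthogonality: Proposition \ref{prop} assuming the level set estimate}

We use the following lemma, which is proved in Section \ref{sec:level}.

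\begin{lemma}[Level set estimate]\label{level}
There is $\delta>0$ with the following property. Let $Q\subset\R^2$ be a unit square, and let $b:\R^2\to\R$ and $\xi:\R^2\to\R^2$ be Borel functions with $|\xi|\ge R/4$. Then
\[
\big|\{(z,t)\in Q\times I:\ |b(z)-\xi(z-\g(t))\cdot\g'(t)|\le2\}\big|\lesssim R^{-\delta}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: removing the oscillation.} Write $(\int_I|G_n|\,dt)^2$ as a double integral. As $|t-s|^{-1/2}$ is integrable on $I^2$, Cauchy--Schwarz gives
\begin{equation}\label{cs}
\Lambda\lesssim\iint_{I^2}\sum_n\|G_n(\cdot,t)G_n(\cdot,s)\|_2^2\,|t-s|^{1/2}\,dt\,ds .
\end{equation}
Fix $n$ and $t\ne s$, and expand the product as a sum over pairs $(\theta,\theta')$ with
\[
|\theta\cdot\g'(t)-n|\le1,\qquad|\theta'\cdot\g'(s)-n|\le1 .
\]
The term indexed by $(\theta,\theta')$ has Fourier support in $R(\theta+\theta')+[-2R,2R]^2$. A given frequency thus allows $O(1)$ values of $\theta+\theta'$. Once $\theta+\theta'$ is fixed, $\theta$ lies in two strips of width $O(1)$, with normals $\g'(t)$ and $\g'(s)$. The unit squares centered at such $\theta$ lie in a parallelogram of area $O(|t-s|^{-1})$, by \eqref{transv}. So the Fourier supports overlap $O(|t-s|^{-1})$ times, and Plancherel's theorem gives
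\[
\|G_n(\cdot,t)G_n(\cdot,s)\|_2^2\lesssim\frac1{|t-s|}\sum_{\theta,\theta'}\int|g_\theta(z-\g(t))|^2\,|g_{\theta'}(z-\g(s))|^2\,dz ,
\]
with the sum over the same pairs. Each pair occurs for at most three values of $n$, and only if $|\theta\cdot\g'(t)-\theta'\cdot\g'(s)|\le2$.

Put $p_\theta:=|g_\theta|^2/m$, with $p_\theta:=0$ where $m=0$, so that $\sum_\theta p_\theta\le1$. Define
\[
\Pi(z,t,s):=\sum_{\substack{\theta,\theta'\in\Theta\\|\theta\cdot\g'(t)-\theta'\cdot\g'(s)|\le2}}p_\theta(z-\g(t))\,p_{\theta'}(z-\g(s))\ \in[0,1].
\]
Then \eqref{cs} becomes
\begin{equation}\label{pos}
\Lambda\lesssim\int_{\R^2}\iint_{I^2}m(z-\g(t))\,m(z-\g(s))\,\Pi(z,t,s)\,|t-s|^{-1/2}\,dt\,ds\,dz .
\end{equation}

\emph{Step 2: $\Pi$ is small on average.} We claim that for every $s\in I$ and every unit square $Q$,
\begin{equation}\label{avg}
\int_Q\int_I\Pi(z,t,s)\,dt\,dz\lesssim R^{-\delta}.
\end{equation}
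For each $z$, let $\theta'(z)\in\Theta$ maximize
\[
\int_I\sum_\theta p_\theta(z-\g(t))\,\one_{|\theta\cdot\g'(t)-\theta'\cdot\g'(s)|\le2}\,dt ,
\]
and put $b(z):=\theta'(z)\cdot\g'(s)$. Since $\sum_{\theta'}p_{\theta'}\le1$, this maximum dominates $\int_I\Pi\,dt$. After the substitution $z=w+\g(t)$, the left side of \eqref{avg} is therefore at most
\[
\int_{\R^2}\sum_\theta p_\theta(w)\,\big|\{t\in I:\ w+\g(t)\in Q,\ |b(w+\g(t))-\theta\cdot\g'(t)|\le2\}\big|\,dw .
\]
For each $w$, let $\xi(w)$ be a value of $\theta\in\Theta$ for which the last measure is largest. Both selections are Borel if ties are broken by a fixed ordering of $\Theta$. The integral is now bounded by the measure in Lemma \ref{level}, and \eqref{avg} follows.

\emph{Step 3: summation.} Let $0<\tau<1$. By Cauchy--Schwarz in $z$, the region $|t-s|\le\tau$ contributes $O(\tau^{1/2}\|m\|_2^2)$ to \eqref{pos}. Elsewhere $|t-s|^{-1/2}\le\tau^{-1}|t-s|^{1/2}$. Tile $\R^2$ by unit squares $Q$. By Cauchy--Schwarz, \eqref{avg} and $\Pi^2\le\Pi$, the rest of \eqref{pos} is
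\[
\lesssim\tau^{-1}R^{-\delta/2}\sum_Q\Big(\int_Q\iint_{I^2}m(z-\g(t))^2\,m(z-\g(s))^2\,|t-s|\,dt\,ds\,dz\Big)^{1/2}.
\]
By \eqref{inj} and \eqref{transv}, the map $(z,t,s)\mapsto(z-\g(t),z-\g(s))$ is injective for $t\ne s$, with Jacobian comparable to $|t-s|$. So the term indexed by $Q$ is $\lesssim\int_{Q-\g(I)}m^2$. The sets $Q-\g(I)$ have bounded overlap. Hence
\[
\Lambda\lesssim\big(\tau^{1/2}+\tau^{-1}R^{-\delta/2}\big)\|m\|_2^2 ,
\]
and we take $\tau=R^{-\delta/3}$.
\end{proof}

\subsection{Level set analysis}\label{sec:level}

It remains to prove Lemma \ref{level}. For $\bt=(t_1,t_2,t_3)\in I^3$ put
\[
\Gamma(\bt):=\g(t_1)+\g(t_2)+\g(t_3).
\]
Let $\mathcal V$ be the real span of the eight monomials $t_1^{e_1}t_2^{e_2}t_3^{e_3}$ with $e_1,e_2,e_3\in\{\beta_1-1,\beta_2-1\}$.

\subsubsection{Nonzero elements of $\mathcal V$ are far from functions of $\Gamma$}

\begin{lemma}\label{jac}
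There is $c_1>0$ such that for all nonzero $F\in\mathcal V$, all Borel $A:\R^2\to\R$ and all $\eta>0$,
\[
\big|\{\bt\in I^3:\ |F(\bt)-A(\Gamma(\bt))|\le\eta\|F\|\}\big|\lesssim\eta^{c_1}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|F\|=1$ and $\eta\le1$. Let $J_F$ be the Jacobian determinant of $\Phi:=(\Gamma,F):I^3\to\R^3$. It depends linearly on $F$, and
\[
t_1t_2t_3\,J_F=\beta_1\beta_2\sum_{(i,j,k)}\sgn(i,j,k)\;t_i^{\beta_1}\,t_j^{\beta_2}\;t_k\partial_kF ,
\]
where the sum runs over the permutations of $(1,2,3)$. Order exponent vectors lexicographically, and let $c_e\,t_1^{e_1}t_2^{e_2}t_3^{e_3}$ be the highest nonzero term of $F$. The operator $t_k\partial_k$ multiplies each monomial by a constant. By \eqref{beta}, $t_1^{\beta_1}t_2^{\beta_2}$ is strictly the highest of the six monomials $t_i^{\beta_1}t_j^{\beta_2}$. So the exponent $e+(\beta_1,\beta_2,0)$ arises exactly once in the sum, with coefficient $\beta_1\beta_2\,e_3\,c_e$. This is nonzero, because $\beta_1,\beta_2\ne1$.

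Thus $F\mapsto J_F$ is injective on the finite-dimensional space $\mathcal V$, and so $\|J_F\|\gtrsim1$. The exponents of $J_F$ lie in a fixed finite set. By Lemma \ref{sub}, $|\{|J_F|\le\tau\}|\lesssim\tau^\kappa$.

Let $W$ be the set in the statement. Then $\Phi(W)$ is contained in
\[
Y:=\{(v,r):v\in\Gamma(I^3),\ |r-A(v)|\le\eta\},\qquad\text{and}\qquad|Y|\lesssim\eta .
\]
Given $0<\tau\le1$, divide $I^3$ into $O(\tau^{-3})$ cubes of side at most $c_0\tau$, where $c_0$ is a small constant. Suppose that one of these cubes contains a point $\bt_0$ with $|J_F(\bt_0)|>\tau$. Since $\|\Phi\|_{C^2}\lesssim1$, we have $\|D\Phi(\bt_0)^{-1}\|\lesssim\tau^{-1}$, and hence $\|D\Phi(\bt_0)^{-1}D\Phi-\mathrm{Id}\|\le\frac12$ on the cube. So on this cube $\Phi$ is injective and $|J_F|\ge\tau/8$, and the cube meets $W$ in measure at most $8|Y|/\tau$. All other cubes lie in $\{|J_F|\le\tau\}$. Therefore $|W|\lesssim\tau^\kappa+\tau^{-4}\eta$, and we take $\tau=\eta^{1/5}$.
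\end{proof}

\subsubsection{Reduction to large values of $b$}

We now begin the proof of Lemma \ref{level}. Consider first the pairs $(z,t)$ in the level set with $|b(z)|\le R^{1/2}$. For them, $w=z-\g(t)$ lies in $Q-\g(I)$ and $|\xi(w)\cdot\g'(t)|\le3R^{1/2}$. For fixed $w$, the generalized polynomial $t\mapsto\xi(w)\cdot\g'(t)$ has norm $\gtrsim R$. By Lemma \ref{sub} and Fubini's theorem, these pairs have measure $O(R^{-\kappa/2})$.

Let $E$ be the rest of the level set, and put $\varepsilon:=|E|$. We may assume that $\varepsilon>0$. We must bound $\varepsilon$ by a negative power of $R$.

\subsubsection{The threefold substitution}

By H\"older's inequality, the set of $(z,\bt)\in Q\times I^3$ with $(z,t_i)\in E$ for $i=1,2,3$ has measure at least $\varepsilon^3$. Substitute $z=w+\Gamma(\bt)$. The new variable $w$ ranges over a set of measure $O(1)$. So we can fix $w$ such that
\[
\Omega:=\{\bt\in I^3:\ (w+\Gamma(\bt),t_i)\in E\text{ for }i=1,2,3\}
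\]
has measure $\gtrsim\varepsilon^3$. Put $B(\bt):=b(w+\Gamma(\bt))$. For $\bt\in\Omega$ we have $|B(\bt)|>R^{1/2}$ and
\begin{equation}\label{sep}
\Big|B(\bt)-\xi\Big(w+\sum_{j\ne i}\g(t_j)\Big)\cdot\g'(t_i)\Big|\le2,\qquad i=1,2,3 .
\end{equation}
Note that the argument of $\xi$ in \eqref{sep} does not involve $t_i$.

\subsubsection{Interpolation on a grid}

The \emph{grid} of $(\bt,\bu,\bv)\in I^9$ is the set $\prod_{i=1}^3\{t_i,u_i,v_i\}$. For a function $H\ge0$ on $I\times I^d$, H\"older's inequality gives
\[
\int H(t,\bs)H(u,\bs)H(v,\bs)\,dt\,du\,dv\,d\bs=\int\Big(\int H(t,\bs)\,dt\Big)^3d\bs\gtrsim\Big(\int H\Big)^3 .
\]
Start from $\one_\Omega$ and apply this in each of the three coordinates in turn. It follows that the triples $(\bt,\bu,\bv)$ whose grid lies in $\Omega$ have measure $\gtrsim|\Omega|^{27}\gtrsim\varepsilon^{81}$.

The triples with $|u_i-v_i|<h$ for some $i$ have measure $O(h)$. Let $h\le1$ be a small constant multiple of $\varepsilon^{81}$. Then we can fix $\bu,\bv$ with $|u_i-v_i|\ge h$ for all $i$, such that
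\[
\Omega':=\{\bt\in I^3:\ \text{the grid of }(\bt,\bu,\bv)\text{ lies in }\Omega\}\qquad\text{satisfies}\qquad|\Omega'|\gtrsim h .
\]

By Cramer's rule and \eqref{transv},
\[
\g'(t)=\sum_{s\in\{u_i,v_i\}}q_{i,s}(t)\,\g'(s),\qquad t\in I,
\]
where each $q_{i,s}$ is a linear combination of $t^{\beta_1-1}$ and $t^{\beta_2-1}$, and $|q_{i,s}|\lesssim h^{-1}$ on $I$. Let $\bt\in\Omega'$. Apply \eqref{sep} with $i=1$ at three points of the grid that share their last two coordinates $s_2,s_3$. The same value of $\xi$ appears at all three points, so it can be eliminated:
\[
B(t_1,s_2,s_3)=\sum_{s_1\in\{u_1,v_1\}}q_{1,s_1}(t_1)\,B(s_1,s_2,s_3)+O(h^{-1}).
\]
The same holds in the second and third coordinates. Using the three formulas in succession, we obtain
\begin{equation}\label{interp}
B(\bt)=F(\bt)+O(h^{-3})\quad\text{on }\Omega',\qquad
F(\bt):=\sum_{\bs\in\prod_i\{u_i,v_i\}}B(\bs)\prod_{i=1}^3q_{i,s_i}(t_i).
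\end{equation}
The function $F$ belongs to $\mathcal V$.

\subsubsection{Conclusion of the proof of Lemma \ref{level}}

If the error in \eqref{interp} exceeds $\frac12R^{1/2}$ at some point of $\Omega'$, then $h\lesssim R^{-1/6}$. Otherwise $|F|\ge\frac12R^{1/2}$ on the nonempty set $\Omega'$, so $\|F\|\gtrsim R^{1/2}$. In that case we apply Lemma \ref{jac} with $A:=b(w+\cdot)$ and $\eta\approx h^{-3}R^{-1/2}$. By \eqref{interp},
\[
h\lesssim|\Omega'|\lesssim\big(h^{-3}R^{-1/2}\big)^{c_1},\qquad\text{that is,}\qquad h\lesssim R^{-c_1/(2+6c_1)} .
\]
Since $h\approx\varepsilon^{81}$, in both cases $\varepsilon$ is bounded by a negative power of $R$. This proves Lemma \ref{level}, and with it Proposition \ref{prop}, Theorem \ref{single} and the Main Theorem. \qed

\section{Final remarks}

\subsection{Where non-resonance is used}

The condition $\alpha_1\ne\alpha_2$ gives the curvature properties \eqref{transv} and \eqref{inj}, and singles out the highest monomial in Lemma \ref{jac}. The condition $\alpha_3\notin\{\alpha_1,\alpha_2\}$ is used once, to ensure that $e_3\ne0$ in that lemma. It cannot be dropped from Theorem \ref{single}. Indeed, if $\beta_1=1$ and $f(x,y)=e^{i\lambda x}g(x,y)$ with $\widehat g$ supported in the unit disc, then $|T_\lambda f|=|T_0g|$ for all $\lambda$.

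\subsection{Limits of the argument}

The exponent $\sigma$ that we obtain is very small, and we have not tried to improve it. The argument also uses that the supremum runs over a single parameter. We make no claim about suprema over phases with several free coefficients, a problem raised in \cite{BGH,HL24}.

\end{document}
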